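\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\dagg}{\mathcal{G}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\shift}{\textsc{Shift}}
\newcommand{\ltr}[1]{\xrightarrow{#1}}

\title{Just Wait for the Next Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof that Elevator Automata Have Small Complements}
\titlerunning{A Short Proof that Elevator Automata Have Small Complements}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Havlena, Leng\'al, and
\v{S}mahl\'ikov\'a that an elevator B\"uchi automaton with $n$ states can be
complemented with $\bigO(16^n)$ states. The proof yields $4^n$ states, the best
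known bound, which was previously obtained by synchronizing two different
complementation procedures. Our complement consists of three nested subset
constructions and guesses only the moments at which to shift them. It has no
ranks and no breakpoint, and it treats all strongly connected components alike.
The only result we use without proof is K\"onig's lemma. Our single lemma also
gives the known bound on the ranks of elevator automata.
\end{abstract}

\section{Introduction}

Complementation of \emph{B\"uchi automata} (BAs) goes back to B\"uchi's decision
procedure for monadic second-order logic~\cite{Buchi62}. Today it is also used
for checking language inclusion and for proving termination of
programs~\cite{HeizmannHP14}. The operation is expensive: up to a polynomial
factor, a BA with $n$ states needs $(0.76n)^n$ states for its complement in the
worst case~\cite{Yan06,Schewe09}. It is therefore useful to know large classes
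of BAs that admit smaller complements, and to understand why they do.

This paper is about \emph{elevator automata}, in which every maximal strongly
connected component is deterministic or inherently weak. Havlena, Leng\'al, and
\v{S}mahl\'ikov\'a introduced the class and proved that it can be complemented
with $\bigO(16^n)$ states~\cite[Sect.~4.2]{Sky}. Their proof doubles the
automaton, bounds the ranks of the result by~3, applies Schewe's construction,
and counts tight rankings. The bound was later lowered to
$\bigO(4^n)$~\cite{MixMatch}, by the simplest proof we know of. That proof
handles the weak components by the Miyano--Hayashi
construction~\cite{MiyanoH84}, handles the deterministic ones by a variant of
the NCSB construction~\cite{NCSB}, and combines the two in a modular framework.
We show that neither the two procedures nor the framework is needed.

First, we isolate a property that all components of an elevator automaton share.
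Fix a rejected word and a position~$t$, and follow the paths that do not change
their component after~$t$. Then there is a position after which none of these
paths sees an accepting state or transition (Lemma~\ref{lem:quiet}). Second, we
turn this property into an automaton. It guesses an infinite sequence of
positions and checks that each of them has this relation to the previous one.
Every sufficiently sparse sequence is a correct guess, and the check is an
ordinary subset construction. The result has $4^n$ states
(Theorem~\ref{thm:main}).

Our contribution is the proof, not the bound. The closest earlier construction
is NCSB-\textsc{MaxRank} for semi-deterministic automata~\cite{Ranker}, with
which we compare ours in Section~\ref{sec:related}. We also derive the rank bound
of~\cite[Sect.~4]{Sky} from the same lemma. The pruning heuristics of~\cite{Sky}
are not our subject.

\section{Preliminaries}

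\paragraph{Words, trees.}
Let $\Sigma$ be a finite alphabet and $\omega=\{0,1,\ldots\}$. The set of
infinite words $\alpha=\alpha_0\alpha_1\ldots$ over $\Sigma$ is $\Sigma^\omega$.
\emph{K\"onig's lemma} states that a finitely branching tree without an infinite
branch is finite.

\paragraph{B\"uchi automata.}
As in~\cite{Sky}, both states and transitions may be accepting. A BA
$\aut=(Q,\delta,I,Q_F\cup\delta_F)$ has a finite set of states $Q$, transitions
$\delta\subseteq Q\times\Sigma\times Q$, initial states $I\subseteq Q$,
accepting states $Q_F\subseteq Q$, and accepting transitions
$\delta_F\subseteq\delta$. It is \emph{state-based} if $\delta_F=\emptyset$. For
$\theta\subseteq\delta$ and $P\subseteq Q$, we put
$\theta(P,a)=\{q\mid p\ltr{a}q\in\theta \text{ for some } p\in P\}$. We extend
this notation to finite words letter by letter, with $\theta(P,\varepsilon)=P$.

A \emph{run} on $\alpha$ is an infinite sequence $\rho_0\rho_1\ldots$ with
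$\rho_0\in I$ and $\rho_i\ltr{\alpha_i}\rho_{i+1}\in\delta$ for all $i$. It is
\emph{accepting} if it contains infinitely many occurrences of accepting states
or transitions. The words with an accepting run form the language $\lang(\aut)$.

\paragraph{Elevator automata.}
A \emph{maximal strongly connected component} (MSCC) is a class of the mutual
reachability relation on $Q$. A transition is \emph{inner} if both its ends lie
in the same MSCC. An MSCC $C$ is
\begin{itemize}
  \item \emph{non-accepting} if none of its states and inner transitions is
    accepting,
  \item \emph{deterministic} if each state of $C$ has at most one outgoing inner
    transition over each symbol, and
  \item \emph{inherently weak accepting} (IWA) if each cycle in $C$ passes
    through an accepting state or transition.
\end{itemize}
An \emph{elevator automaton} is a BA in which each MSCC is of one of these
kinds.

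\section{Complementing Elevator Automata}\label{sec:compl}

We fix an elevator automaton $\aut=(Q,\delta,I,Q_F\cup\delta_F)$ with $n$
states. This section presents the lemma and then the construction. Their
complete proofs are in Appendix~\ref{app:compl}.

\subsection{Inner Paths}

Let $\gamma$ be the set of inner transitions of $\aut$. We call an inner
transition \emph{marked} if it is accepting or starts in an accepting state, and
write $\gamma_F$ for the set of marked transitions. A run never returns to an
MSCC that it has left, so it eventually takes only inner transitions.
Consequently, a run is accepting iff it takes marked transitions infinitely
often.

Given a word $\alpha$ and positions $t\le i$, let
\[
  R_i=\delta(I,\alpha_0\ldots\alpha_{i-1})
  \qquad\text{and}\qquad
  P_t^i=\gamma(R_t,\alpha_t\ldots\alpha_{i-1}).
\]
So $R_i$ is the set of states reachable at position $i$, and $P_t^i$ is the set
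of those reachable by a path that stays in one MSCC from position $t$ on. Note
that $P_t^t=R_t$. The next lemma is the only place where we use that $\aut$ is
an elevator automaton.

\begin{restatable}{lemma}{lemQuiet}\label{lem:quiet}
Let $\alpha\notin\lang(\aut)$. For every $t\in\omega$ there is $t'>t$ such that
$\gamma_F(P_t^i,\alpha_i)=\emptyset$ for all $i\ge t'$.
\end{restatable}

Intuitively, the inner paths leaving a reachable state form a tree. This tree
has no marked edge in a non-accepting MSCC, is a single branch in a
deterministic MSCC, and is finite in an IWA MSCC.

\subsection{Shift-Based Complementation}

The complement follows two of the sets $P_t^i$ at a time. A macrostate is a
triple $(R,Y,X)$, where $R$ is the set of reachable states. At any step the
automaton may \emph{shift}, which moves the paths of $Y$ to $X$ and reloads $Y$
from $R$. Hence $Y$ follows the paths that have stayed in one MSCC since the
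last shift, and $X$ follows those that have done so since the shift before it.
Paths in $X$ must not take marked transitions.

Formally, $\shift(\aut)=(Q',\delta',I',\emptyset\cup\delta'_F)$ has the
following components:
\begin{itemize}
  \item $Q'=\{(R,Y,X)\mid Q\supseteq R\supseteq Y\supseteq X\}$ and
    $I'=\{(I,I,\emptyset)\}$.
  \item For each $(R,Y,X)\in Q'$ and $a\in\Sigma$ with
    $\gamma_F(X,a)=\emptyset$, the set $\delta'$ contains
    \begin{align*}
      (R,Y,X)&\ltr{a}\bigl(\delta(R,a),\ \gamma(Y,a),\ \gamma(X,a)\bigr)
        &&\text{(wait),}\\
      (R,Y,X)&\ltr{a}\bigl(\delta(R,a),\ \delta(R,a),\ \gamma(Y,a)\bigr)
        &&\text{(shift).}
    \end{align*}
    There are no other transitions.
  \item $\delta'_F$ is the set of shift transitions.
\end{itemize}
Both targets are again nested triples, because $\gamma\subseteq\delta$. If they
coincide, the resulting single transition is accepting.

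\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $\aut$ be an elevator automaton with $n$ states. Then $\shift(\aut)$ has
$4^n$ states and $\lang(\shift(\aut))=\Sigma^\omega\setminus\lang(\aut)$.
\end{restatable}

Once a run of $\aut$ has settled in its last MSCC, two shifts trap it in $X$,
where it cannot accept. Conversely, on a rejected word, Lemma~\ref{lem:quiet}
tells the complement how long to wait between shifts. In particular, we never
have to test that the paths in an IWA component die out. A path that stays there
forever keeps taking marked transitions, so the condition on $X$ already
excludes it.

\begin{example}
Let $Q=\{p,q,r,s\}$, $I=\{p\}$, $Q_F=\{r\}$, and $\delta_F=\emptyset$, with the
transitions
\[
  p\ltr{a,b}p,\quad p\ltr{a}q,\quad q\ltr{a}r,\quad
  r\ltr{a}s,\quad s\ltr{a}s,\quad s\ltr{b}q.
\]
The MSCC $\{p\}$ is non-accepting and $\{q,r,s\}$ is deterministic. The word
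$a^\omega$ is rejected, although at every position $i\ge2$ some run takes the
marked transition $r\ltr{a}s$. On this word, $\shift(\aut)$ reaches
$(Q,Q,\{p,s\})$ by the moves wait, wait, shift, wait, shift. Shifting again at
once would put $r$ into $X$ and block the run. Waiting for one step gives the
accepting cycle
\[
  (Q,Q,\{p,s\})\ltr{\text{wait}}(Q,\{p,r,s\},\{p,s\})
  \ltr{\text{shift}}(Q,Q,\{p,s\}).
\]
\end{example}

Theorem~\ref{thm:main} gives the $\bigO(16^n)$ bound of~\cite{Sky} and the
$\bigO(4^n)$ bound of~\cite{MixMatch}. Both bounds also follow when the output
is required to be state-based.

\begin{restatable}{corollary}{corState}\label{cor:state}
For every elevator automaton with $n$ states, the complement language is
accepted by a state-based BA with $4^n+3^n$ states.
\end{restatable}

\section{Ranks of Elevator Automata}\label{sec:ranks}

Ranks play no role in Section~\ref{sec:compl}, but Lemma~\ref{lem:quiet} also
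explains why they are small in elevator automata. We recall the definition
from~\cite{KupfermanV01,Sky}. The \emph{run DAG} $\dagg^0$ of $\aut$ on $\alpha$
has the vertices $(q,i)$ with $q\in R_i$, and an edge from $(p,i)$ to $(q,i+1)$
whenever $p\ltr{\alpha_i}q\in\delta$. Vertices and edges inherit acceptance from
states and transitions. For $j=0,1,\ldots$, we obtain $\dagg^{j+1}$ by deleting
from $\dagg^j$ the following vertices, which receive the \emph{rank}~$j$:
\begin{itemize}
  \item for even $j$, those with finitely many descendants in $\dagg^j$, and
  \item for odd $j$, those that reach no accepting vertex or edge in $\dagg^j$.
\end{itemize}
The \emph{height} of an MSCC $C$ is the largest number of MSCCs visited by a
path starting in $C$. The \emph{depth} of $\aut$ is the largest height of its
MSCCs.

\begin{restatable}{corollary}{corRank}\label{cor:rank}
Let $\alpha\notin\lang(\aut)$. If $q$ lies in an MSCC of height $h$, then each
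vertex $(q,t)$ of the run DAG has rank at most $2h$. In particular, an elevator
automaton of depth $d$ has no rank above $2d$ on rejected words.
\end{restatable}

\section{Related Work}\label{sec:related}

\emph{Rank-based complementation} is due to Kupferman and
Vardi~\cite{KupfermanV01} and was made optimal up to a polynomial factor by
Schewe~\cite{Schewe09}. It underlies the first bound for elevator
automata~\cite{Sky}.

\emph{Specialized constructions} exist for several subclasses. For deterministic
BAs, Kurshan~\cite{Kurshan87} guesses a position after which no accepting state
occurs. One can view $\shift$ as repeating this guess infinitely often.
Inherently weak BAs are complemented by the breakpoint construction of Miyano
and Hayashi~\cite{MiyanoH84}. Semi-deterministic BAs are complemented by the
NCSB construction of Blahoudek et al.~\cite{NCSB}, which combines a breakpoint
set $B$ with a guessed set $S$ of safe runs. Our condition on $X$ is their
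condition on $S$.

The variant NCSB-\textsc{MaxRank} of Havlena, Leng\'al, and
\v{S}mahl\'ikov\'a~\cite{Ranker} either keeps $B$ or moves all of it to $S$. The
idea of this binary choice is theirs, and our shift corresponds to their move,
with $X$ in place of $S$ and $Y\setminus X$ in place of $B$. Their construction
is for semi-deterministic automata, and it retains the breakpoint with its
emptiness test and reset. What we add is that the move alone suffices, and that
it also handles nondeterministic weak components and chains of components.
Moreover, with nested sets no state is ever subtracted from a set, so an
accepting run can be written down in closed form.

\emph{Decomposition-based constructions} treat the MSCCs according to their
kind. From them we take the idea of dropping a path once it leaves its MSCC; see
Li et al.~\cite{DivideConquer} and Havlena et al.~\cite{MixMatch}. Grouping the
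runs of a deterministic component by their time of entry appears in the work of
L\"oding and Pirogov~\cite{LodingP19}. The $\bigO(4^n)$ bound of~\cite{MixMatch}
rests on the correctness of a product framework and of two partial algorithms,
each with its own breakpoint, and on merging two acceptance conditions into one.
Here, Lemma~\ref{lem:quiet} and the two transition rules replace all of these.

The recent tool \textsc{Kofola}~1.0~\cite{Kofola} keeps the two partial
algorithms. It adds a plain subset construction with co-B\"uchi acceptance for
components that only boundedly many runs can enter, by a finiteness argument
akin to the deterministic case of Lemma~\ref{lem:quiet}. The extension of
elevator automata to Emerson--Lei acceptance~\cite{EmersonLei} also builds on
the Miyano--Hayashi and NCSB constructions.

\appendix

\section{Proofs of Section~\ref{sec:compl}}\label{app:compl}

\lemQuiet*

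\begin{proof}[of Lemma~\ref{lem:quiet}]
For $q\in R_t$, let $T_q$ be the tree of finite paths that start in $q$, read a
prefix of $\alpha_t\alpha_{t+1}\ldots$, and use only inner transitions. If
$\gamma_F(P_t^i,\alpha_i)\neq\emptyset$, then some $T_q$ has a marked edge
leaving depth $i-t$. As $R_t$ is finite, it suffices to show that each $T_q$ has
finitely many marked edges.

Since $q\in R_t$, an infinite branch of $T_q$ is a suffix of a run on $\alpha$,
so it has finitely many marked edges. Let $C$ be the MSCC of $q$.
\begin{itemize}
  \item If $C$ is non-accepting, then $T_q$ has no marked edge.
  \item If $C$ is deterministic, then $T_q$ is a single finite or infinite
    branch, and we are done.
  \item If $C$ is IWA, then any $|C|$ consecutive edges of a branch contain a
    cycle, and hence a marked edge. So $T_q$ has no infinite branch, and it is
    finite by K\"onig's lemma.\qed
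\end{itemize}
\end{proof}

\thmMain*

\begin{proof}[of Theorem~\ref{thm:main}]
A macrostate is determined by saying, for each state of $\aut$, in how many of
the three nested sets it lies. Hence $|Q'|=4^n$.

\smallskip\noindent
($\subseteq$) Suppose that $\rho$ is an accepting run of $\aut$ on $\alpha$ and
that $(R_i,Y_i,X_i)_{i\in\omega}$ is an accepting run of $\shift(\aut)$ on
$\alpha$. Then $\rho_i\in R_i$ for all $i$. Both transition rules satisfy
\[
  Y_{i+1}\supseteq\gamma(Y_i,\alpha_i)
  \qquad\text{and}\qquad
  X_{i+1}\supseteq\gamma(X_i,\alpha_i).
\]
Choose positions $j<k$ at which the complement shifts, so late that $\rho$ takes
only inner transitions from $j$ on. The first shift gives
$\rho_{j+1}\in R_{j+1}=Y_{j+1}$, so $\rho_i\in Y_i$ for all $i>j$. The second
gives $\rho_{k+1}\in\gamma(Y_k,\alpha_k)=X_{k+1}$, so $\rho_i\in X_i$ for all
$i>k$. But $\rho$ takes a marked transition at some $i>k$. Then
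$\gamma_F(X_i,\alpha_i)\neq\emptyset$, and $(R_i,Y_i,X_i)$ has no successor over
$\alpha_i$, a contradiction.

\smallskip\noindent
($\supseteq$) Let $\alpha\notin\lang(\aut)$. Put $t_0=0$, and let $t_{k+1}>t_k$
be the position $t'$ that Lemma~\ref{lem:quiet} gives for $t=t_k$. Define
\[
  M_i=\bigl(R_i,\ P_{t_k}^i,\ P_{t_{k-1}}^i\bigr)
  \qquad\text{for } t_k\le i<t_{k+1},
\]
where the last component is $\emptyset$ if $k=0$. Then $M_0=(I,I,\emptyset)$. By
the choice of $t_k$, no marked transition over $\alpha_i$ leaves the last
component of $M_i$, so both rules apply to $M_i$. If $i+1<t_{k+1}$, waiting
leads to $M_{i+1}$. If $i+1=t_{k+1}$, shifting leads to
$(R_{i+1},R_{i+1},P_{t_k}^{i+1})=M_{i+1}$. Thus $M_0M_1\ldots$ is a run on
$\alpha$ with infinitely many shifts.\qed
\end{proof}

\corState*

\begin{proof}[of Corollary~\ref{cor:state}]
Each accepting transition of $\shift(\aut)$ ends in one of the $3^n$ macrostates
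of the form $(R,R,X)$. Add a copy of each of these macrostates with the same
outgoing transitions, and redirect every accepting transition to the copy of its
target. A run now visits copies infinitely often iff it takes accepting
transitions infinitely often. So we can make the copies the accepting states and
drop acceptance from the transitions.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:ranks}}

\corRank*

\begin{proof}[of Corollary~\ref{cor:rank}]
We use induction on $h\ge1$. Let $C$ be the MSCC of $q$. We may assume that
$(q,t)$ is in $\dagg^{2h-1}$, since otherwise its rank is at most $2h-2$. Every
other MSCC reachable from $C$ has height below $h$, so by induction its vertices
are absent from $\dagg^{2h-1}$. Hence all edges reachable from $(q,t)$ in
$\dagg^{2h-1}$ are inner.

Take $t'$ from Lemma~\ref{lem:quiet}, and let $(p,i)$ with $i\ge t'$ be a
descendant of $(q,t)$ in $\dagg^{2h-1}$. Then $p\in P_t^i$, so the edges leaving
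$(p,i)$ in $\dagg^{2h-1}$ are inner and unmarked. There is at least one such
edge, because $(p,i)$ has infinitely many descendants in $\dagg^{2h-2}$, and so
does one of its successors. It follows that neither $(p,i)$ nor these edges are
accepting.

Therefore, all descendants of $(q,t)$ in $\dagg^{2h-1}$ at positions $i\ge t'$
receive rank $2h-1$. If $(q,t)$ is still present in $\dagg^{2h}$, it has
finitely many descendants there and receives rank $2h$.\qed
\end{proof}

\end{document}
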